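\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\FN}{F_N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\Tbar}{\overline T}
\newcommand{\TKmin}{T_{\CK}^{\min}}
\newcommand{\Ladm}{L_{\mathrm{adm}}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\geo}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{$\R$-trees, limit sets, and a short proof of the compact heart theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an $\R$-tree with a minimal, very small action of a free group
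$\FN$ with dense orbits. Coulbois, Hilion and Lustig proved that $T$ is
recovered from the partial isometries which a basis $\CA$ induces on a compact
subtree $K\subset\Tbar$ exactly when $K$ contains the \emph{heart} $K_\CA$.
We give a short metric proof. Sufficiency follows from the connectedness of
segments by an induction on word length. Necessity follows from the fact that
$K$ separates the tree built from its copies.
\end{abstract}

\section{Introduction}

A measured lamination on a surface can be recorded by an interval exchange
transformation, and its dual $\R$-tree is then rebuilt by gluing together
copies of the interval. For a free group $\FN$, the role of these dual trees is
played by the very small actions on $\R$-trees, which make up the closure of
Outer space. Some of them can be rebuilt in the same way from partial
isometries of a finite tree. These are the \emph{geometric} actions of Gaboriau
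and Levitt \cite{gl}. The others are only limits of geometric actions.

\smallskip

Coulbois, Hilion and Lustig \cite{chl09} discovered that, for a tree $T$ with
dense orbits, no limit is needed once compact trees are allowed in place of
finite ones. Let $\CA$ be a basis of $\FN$, and let $K$ be a compact subtree of
the metric completion $\Tbar$. If $K$ meets $aK$ for all $a\in\CA$, the basis
induces a system of partial isometries $\CK=(K,\CA)$. Gluing copies of $K$
along them gives an $\R$-tree $T_\CK$ and an equivariant map
$j:T_\CK\to\Tbar$. We write $T=\TKmin$ if $T_\CK$ is defined and $j$ maps its
minimal subtree isometrically onto $T$.

\begin{thm}[{\cite[Theorem~1.1]{chl09}}]\label{thm:intro}
Suppose that $\FN$ acts on the $\R$-tree $T$ by isometries, and that the action
is minimal, very small and has dense orbits. For each basis $\CA$ there is
exactly one compact subtree $K_\CA\subset\Tbar$ such that all compact subtrees
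$K\subset\Tbar$ satisfy
\[
T=\TKmin\iff K_\CA\subset K .
\]
\end{thm}

The full statement, Theorem~\ref{thm:main} below, adds a third equivalent
condition in terms of the dual lamination $L(T)$. It is the starting point of
the Rips induction on compact trees \cite{ch,chr}. The purpose of this paper is
to give a simpler proof of it.

\smallskip

The original proof takes as its model the map
$\CQ:\partial\FN\to\Tbar\cup\partial T$ of Levitt and Lustig \cite{ll}. It
constructs a second such map for $T_\CK$, with separate definitions for two
kinds of infinite words, and shows that this map is continuous for the
observers' topology. An inverse of $j$ is then obtained from the homeomorphism
$\partial\FN/L(T)\cong\Tbar\cup\partial T$ of \cite{chl07}. The converse
implication passes through the axes and the dual lamination of $T_\CK$.
Guirardel and Horbez \cite{gh} later redeveloped the theory for free products,
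again with the observers' topology. They realize the suspension of the heart
as a band complex in the product of $\Tbar$ with a simplicial tree, show that
its leaves are the fibers over $\Tbar$, and identify it with the core of
\cite{gui}.

\smallskip

The proof below needs no boundary map for $T_\CK$, no observers' topology, no
band complex and no core. An edge of the Cayley tree cuts $\partial\FN$ into
two halves, whose images under $\CQ$ cover $\Tbar$ by two closed sets. A
segment running from one of these sets to the other meets both at some point,
and at this point the two copies of $K$ indexed by the ends of the edge are
glued. So the segment lifts to $T_\CK$, one edge at a time, with no gain in
length (\S\ref{sec:lift}). Conversely, each point of the limit set, whose
convex hull is $K_\CA$, is a limit of short segments $[gP,hP]$ with $g$ and $h$
on different sides of $1$. If $T=\TKmin$, all these segments meet $K$
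(\S\ref{sec:main}).

\smallskip

Apart from elementary facts on $\R$-trees, we quote only the three background
results of \S\ref{sec:quoted}. They precede \cite{chl09} and do not involve
systems of isometries. Everything else is proved here, including the
compactness of the heart. The definitions, the two lemmas of
\S\ref{sec:systems} and the equivalence of (2) and (3) in
Theorem~\ref{thm:main} follow \cite{chl09}. The covering argument of
Lemma~\ref{lem:cross} is close in spirit to the connectedness of fibers in
\cite{gui,gh}, and we claim no priority for that idea. Our contribution is the
direct metric proof of the equivalence of (1) and (3).

\section{$\FN$-trees with dense orbits and their limit set}

\subsection{Conventions on trees}\label{sec:conv}

Throughout, $N\geq2$ and $T$ is an $\R$-tree, not reduced to a point, with a
minimal, very small isometric action of $\FN$ with dense orbits. Then every
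orbit in $\Tbar$ is dense. The only topology used on $\Tbar$ is the metric one.

In an $\R$-tree, the convex hull of a set $S$ is the union of the segments with
endpoints in $S$, and any two points of the hull lie on one such segment. The
hull of a compact set $S$ is compact, being a continuous image of
$S\times S\times[0,1]$. If an action has a hyperbolic element, the union of
the axes is an invariant subtree contained in every other one, the
\emph{minimal subtree} \cite{cm}. Since $\FN$ is finitely generated and fixes
no point of $T$, it has a hyperbolic element in $T$, and the minimal subtree of
$\Tbar$ is $T$.

We fix a basis $\CA$. Words, word length $|\cdot|$ and the Cayley tree refer to
$\CA$ unless another basis is named. For $\xi,\eta$ in the compact metrizable
space $\FN\cup\partial\FN$, we write $\geo{\xi,\eta}\subset\FN$ for the set of
vertices of the geodesic from $\xi$ to $\eta$ in the Cayley tree. It is called
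a \emph{line} if $\xi$ and $\eta$ are distinct boundary points. Square brackets
are reserved for segments in $\R$-trees.

\subsection{Backtracking, the map $\CQ$ and the dual lamination}
\label{sec:quoted}

The hypothesis ``very small'' enters only through the following three results.

\begin{thm}[{\cite[Remark~2.6]{ll}, see \cite[Lemmas~3.1 and~3.2]{chl08}}]
\label{thm:bbt}
For every $P\in T$ and $\eps>0$ there is a basis $\CB$ of $\FN$ such that
\[
d(uP,[gP,hP])\leq\eps
\]
whenever $u$ lies on the geodesic from $g$ to $h$ in the Cayley tree of $\CB$.
\end{thm}

Let $P\in T$, and let $g_n\in\FN$ converge to $X\in\partial\FN$. Define points
$y_m\in T$ by
\[
[P,y_m]=\bigcap_{n\geq m}[P,g_nP].
\]
These segments increase with $m$, so $y_m$ converges to a point of $\Tbar$ or
of the Gromov boundary $\partial T$.

\begin{thm}[{\cite{ll}, in the form of \cite[Remark~2.2]{chl07}}]\label{thm:Q}
The point $\CQ(X)=\lim y_m$ depends only on $X$. The map
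$\CQ:\partial\FN\to\Tbar\cup\partial T$ is equivariant.
\end{thm}

The \emph{dual lamination} $L(T)$ is the set of pairs $(X,Y)$ of distinct
boundary points such that each finite word read along $\geo{X,Y}$ occurs in
cyclically reduced words of arbitrarily small translation length in $T$.

\begin{thm}[{\cite[Theorem~1.1]{chl08}, \cite{ll}}]\label{thm:L}
The set $L(T)$ is non-empty. A pair $(X,Y)$ of distinct points belongs to it if
and only if $\CQ(X)=\CQ(Y)$, and this common value then lies in $\Tbar$.
\end{thm}

\subsection{A metric description of $\CQ$}

The next lemma and its corollary go back in substance to \cite{ll}.

\begin{lem}\label{lem:metric}
Let $P,q\in\Tbar$ and $X\in\partial\FN$. Then $\CQ(X)=q$ if and only if there
is a sequence $g_n\to X$ in $\FN$ with $g_nP\to q$.
\end{lem}

\begin{proof}
The second condition says that $(X,q)$ lies in the closure of
$\{(g,gP)\mid g\in\FN\}$ in $(\FN\cup\partial\FN)\times\Tbar$. It does not
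depend on $P$. Indeed, given $P'$ and $\eps>0$, choose $h$ with
$d(hP',P)<\eps$. Then $g_nh\to X$, and $d(g_nhP',q)<\eps$ for large $n$. So we
may assume $P\in T$.

For any sequence $g_n\to X$, the definition of $y_m$ gives
\[
d(y_m,g_mP)=\sup_{n\geq m}d(g_mP,[P,g_nP]).
\]
If $g_nP\to q$, the right side tends to $0$, and so $\CQ(X)=q$. Conversely,
suppose that $\CQ(X)=q$. Given $\eps>0$, take for $g_n$ the prefixes of $X$ in
a basis $\CB$ provided by Theorem~\ref{thm:bbt}. The right side is then at most
$\eps$, so $d(g_mP,q)\leq2\eps$ for large $m$. As $\eps$ is arbitrary, $(X,q)$
lies in the closure.
\end{proof}

\begin{cor}\label{cor:closed}
The image of $\CQ$ contains $\Tbar$. If $U\subset\partial\FN$ is closed, then
$\CQ(U)\cap\Tbar$ is closed in $\Tbar$.
\end{cor}

\begin{proof}
As orbits are dense, any $q\in\Tbar$ is a limit of points $g_nP$ with pairwise
distinct $g_n$. A subsequence of $g_n$ converges to some $X\in\partial\FN$, and
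$\CQ(X)=q$. By the closure description above, the set
$\{(X,q)\in U\times\Tbar\mid\CQ(X)=q\}$ is closed. Since $U$ is compact, its
projection to $\Tbar$ is closed.
\end{proof}

\subsection{The limit set and the heart}

\begin{defn}[\cite{chl09}]
The \emph{limit set} $\Omega=\Omega_\CA\subset\Tbar$ consists of the points
$\CQ(X)$, where $(X,Y)\in L(T)$ and $X,Y$ have different first letters. Its
convex hull is the \emph{heart} $K_\CA$.
\end{defn}

By equivariance and Theorem~\ref{thm:L}, for all $g\in\FN$ and $x\in\Tbar$ we
have
\begin{equation}\label{eq:omega}
x\in g\Omega\iff x=\CQ(X)=\CQ(Y)\ \text{ for some line }\geo{X,Y}
\text{ through }g .
\end{equation}
In particular $\Omega$ is non-empty.

\begin{prop}[\cite{chl08,chl09}]\label{prop:compact}
The limit set is compact, and hence so is the heart.
\end{prop}

\begin{proof}
Let $U_a\subset\partial\FN$ be the set of words with first letter
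$a\in\CA^{\pm1}$. Then $\Omega$ is the union of the finitely many sets
$\CQ(U_a)\cap\CQ(U_{a'})\cap\Tbar$ with $a\neq a'$, so it is closed. It remains
to show that it is totally bounded.

Take $P$, $\eps$ and $\CB$ as in Theorem~\ref{thm:bbt}, and let $q\in\Omega$.
By Lemma~\ref{lem:metric} there are words $g,h$ with different first letters
such that $gP$ and $hP$ are within $\eps$ of $q$. On the $\CB$-geodesic from
$g$ to $h$ there is a step from $u$ to $ub$, with $b\in\CB^{\pm1}$, at which
the first letter of $g$ is lost. All of $u$ cancels in the product $ub$, so
$|u|\leq\max_{b\in\CB}|b|$. Thus $u$ lies in a finite set independent of $q$,
and Theorem~\ref{thm:bbt} gives $d(uP,q)\leq2\eps$.
\end{proof}

\section{Systems of isometries on compact subtrees}\label{sec:systems}

Let $K\subset\Tbar$ be a compact subtree which meets $aK$ for every $a\in\CA$.
The system $\CK=(K,\CA)$ consists of the partial isometries
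$x\mapsto a\inv x$ from $K\cap aK$ to $a\inv K\cap K$. Composing them along a
reduced word $w$ gives the restriction of $w\inv$ to
$\bigcap_{u\in\geo{1,w}}uK$. The word $w$ is \emph{admissible} if this set is
non-empty.

\subsection{The tree $T_\CK$}

We recall the construction of \cite{gl,chl09}, writing $(g,gx)$ for the pair
which is denoted there by $(g,x)$. The space $T_\CK$ is the quotient of the
disjoint union of the trees $\{g\}\times gK$, for $g\in\FN$, by the equivalence
relation
\begin{equation}\label{eq:glue}
(g,x)\sim(h,y)\iff x=y\ \text{ and }\ x\in uK\text{ for all }u\in\geo{g,h}.
\end{equation}
We keep the notation $(g,x)$ for the class of a pair, and write $K_g$ for the
image of $\{g\}\times gK$. The metric $d_\CK$ is the induced path metric. The
action and the map $j:T_\CK\to\Tbar$ are given by
\[
w(g,x)=(wg,wx),\qquad j(g,x)=x .
\]

To see that $T_\CK$ is an $\R$-tree, add the copies $K_g$ one at a time in
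order of word length. Each new copy is attached along the non-empty compact
subtree $gK\cap g'K$, where $g'$ is $g$ without its last letter. Gluing two
$\R$-trees along a non-empty closed subtree gives an $\R$-tree in which both
embed isometrically, and an increasing union of $\R$-trees is an $\R$-tree.

By construction the action is isometric, and $j$ is equivariant,
$1$-Lipschitz, and isometric on each $K_g$. An element which is hyperbolic in
$T$ is therefore hyperbolic in $T_\CK$, so the minimal subtree $\TKmin$ is
defined.

\begin{lem}\label{lem:separate}
If $u\in\geo{g,h}$, then every segment of $T_\CK$ from $K_g$ to $K_h$ meets
$K_u$.
\end{lem}

\begin{proof}
The sets $\bigcup_{v\in\geo{g,u}}K_v$ and $\bigcup_{v\in\geo{u,h}}K_v$ are
compact subtrees, and by \eqref{eq:glue} their intersection is $K_u$. The
segment lies in their union and meets both. Being connected, it meets $K_u$.
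\end{proof}

\subsection{The admissible lamination}

The \emph{admissible lamination} $\Ladm(\CK)$ is the set of pairs $(X,Y)$ of
distinct boundary points such that every finite word read along $\geo{X,Y}$ is
admissible. Since $K$ is compact,
\begin{equation}\label{eq:adm}
(X,Y)\in\Ladm(\CK)\iff\bigcap_{u\in\geo{X,Y}}uK\neq\emptyset .
\end{equation}

\begin{lem}\label{lem:adm}
If $q\in uK$ for all $u$ on a line $\geo{X,Y}$, then $\CQ(X)=\CQ(Y)=q$. In
particular $\Ladm(\CK)\subset L(T)$.
\end{lem}

\begin{proof}
Let $g_n\in\geo{X,Y}$ converge to $X$. The points $g_n\inv q$ lie in $K$, so we
may assume that they converge to some $P\in K$. Then $g_nP\to q$, and
Lemma~\ref{lem:metric} gives $\CQ(X)=q$. The same applies to $Y$.
\end{proof}

\section{Lifting segments to $T_\CK$}\label{sec:lift}

\begin{lem}\label{lem:cross}
Let $x\in g\Omega$ and $y\in h\Omega$ with $g\neq h$, and let $g'$ be the
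neighbor of $g$ on $\geo{g,h}$. Then $[x,y]$ meets $g\Omega\cap g'\Omega$.
\end{lem}

\begin{proof}
The edge from $g$ to $g'$ divides $\partial\FN$ into two closed sets, $U$ on
the side of $g$ and $V$ on the side of $h$. A line through $g$ has at least one
end in $U$, so $x\in\CQ(U)$ by \eqref{eq:omega}. Likewise $y\in\CQ(V)$. By
Corollary~\ref{cor:closed}, the sets $\CQ(U)\cap[x,y]$ and $\CQ(V)\cap[x,y]$
are closed and cover $[x,y]$. Hence they share a point $z=\CQ(X)=\CQ(Y)$, with
$X\in U$ and $Y\in V$. The line $\geo{X,Y}$ passes through $g$ and $g'$, so
$z\in g\Omega\cap g'\Omega$.
\end{proof}

Taking $g=1$ and $h=a\in\CA$, we see that $\Omega$ meets $a\Omega$. So $T_\CK$
is defined for every compact subtree $K$ which contains $\Omega$.

\begin{prop}\label{prop:lift}
If $\Omega\subset K$, then $j$ is isometric on the convex hull $H\subset T_\CK$
of the invariant set $S=\{(g,x)\mid g\in\FN,\ x\in g\Omega\}$.
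\end{prop}

\begin{proof}
We show by induction on $|g\inv h|$ that
\[
d_\CK\big((g,x),(h,y)\big)\leq d(x,y)
\qquad\text{for all }x\in g\Omega,\ y\in h\Omega .
\]
This is clear if $g=h$. Otherwise Lemma~\ref{lem:cross} gives a point
$z\in[x,y]$ in $g\Omega\cap g'\Omega$. Then $(g,z)=(g',z)$ in $T_\CK$, and so
\begin{align*}
d_\CK\big((g,x),(h,y)\big)
&\leq d_\CK\big((g,x),(g,z)\big)+d_\CK\big((g',z),(h,y)\big)\\
&\leq d(x,z)+d(z,y)=d(x,y).
\end{align*}
As $j$ is $1$-Lipschitz, it follows that $j$ preserves distances on $S$, and
hence on every segment with endpoints in $S$. Any two points of $H$ lie on such
a segment.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{thm}[{\cite[Theorem~5.4]{chl09}}]\label{thm:main}
Let $T$ and $\CA$ be as in \S\ref{sec:conv}. For a compact subtree
$K\subset\Tbar$ which meets $aK$ for all $a\in\CA$, the following conditions
are equivalent:
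\begin{enumerate}
\item[(1)] $j$ restricts to an isometry from $\TKmin$ onto $T$;
\item[(2)] $L(T)\subset\Ladm(\CK)$ (equivalently, by Lemma~\ref{lem:adm},
$L(T)=\Ladm(\CK)$);
\item[(3)] $\Omega_\CA\subset K$.
\end{enumerate}
\end{thm}

\begin{proof}
\underline{(3) $\Longrightarrow$ (1)}: By Proposition~\ref{prop:lift}, $j$ is
an equivariant isometry from the invariant subtree $H\subset T_\CK$ onto the
invariant subtree $j(H)\subset\Tbar$. It therefore maps the minimal subtree of
$H$, which is $\TKmin$, onto the minimal subtree of $j(H)$, which is $T$.

\medskip\noindent
\underline{(1) $\Longrightarrow$ (3)}: Let $s:T\to\TKmin$ be the inverse
isometry. As $s$ is equivariant, we can choose $P\in T$ with $s(P)\in K_1$. Let
$q\in\Omega$. By Lemma~\ref{lem:metric} there are words $g_n$ and $h_n$, with
different first letters, such that $g_nP\to q$ and $h_nP\to q$. The segment
$s([g_nP,h_nP])$ runs from $K_{g_n}$ to $K_{h_n}$, and $1\in\geo{g_n,h_n}$. By
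Lemma~\ref{lem:separate} this segment meets $K_1$. Applying $j$, we find that
$[g_nP,h_nP]$ meets $K$. These segments shrink to $q$ and $K$ is closed, so
$q\in K$.

\medskip\noindent
\underline{(3) $\Longrightarrow$ (2)}: Let $(X,Y)\in L(T)$. By
\eqref{eq:omega}, the point $\CQ(X)$ lies in $u\Omega\subset uK$ for every
$u\in\geo{X,Y}$. Hence $(X,Y)\in\Ladm(\CK)$ by \eqref{eq:adm}.

\medskip\noindent
\underline{(2) $\Longrightarrow$ (3)}: Let $q\in\Omega$, say $q=\CQ(X)$ with
$(X,Y)\in L(T)$ and $1\in\geo{X,Y}$. By (2) and \eqref{eq:adm}, some point lies
in $uK$ for all $u\in\geo{X,Y}$, and in particular in $K$. By
Lemma~\ref{lem:adm} this point is $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The heart is a compact subtree by Proposition~\ref{prop:compact}. A subtree $K$
contains it if and only if $K$ contains $\Omega$, and in that case $T_\CK$ is
defined, as noted after Lemma~\ref{lem:cross}. So the stated equivalence is
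that of (1) and (3). It characterizes $K_\CA$ as the smallest $K$ with
$T=\TKmin$, which gives uniqueness.
\end{proof}

\begin{cor}[{\cite[Corollary~5.5]{chl09}}]
For $K=K_\CA$, the map $j$ is an isometric embedding of all of $T_\CK$, and its
image contains $T$.
\end{cor}

\begin{proof}
Each $K_g$ is now the convex hull of the points $(g,x)$ with $x\in g\Omega$.
Hence $H=T_\CK$ in Proposition~\ref{prop:lift}.
\end{proof}

\begin{rem}
Condition (1) holds as soon as there is any equivariant isometry
$s:T\to\TKmin$, so the equation $T=\TKmin$ may also be read in that sense. To
see this, put $f=j\circ s$ and let $x,P\in T$. Choose $X$ with $\CQ(X)=x$, and
$g_n\to X$ with $g_nP\to x$. Then $g_nf(P)\to f(x)$, so
Lemma~\ref{lem:metric} gives $f(x)=\CQ(X)=x$. Thus $j$ restricts to $s\inv$ on
$\TKmin$.
\end{rem}

\end{document}
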